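\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Diff}{\operatorname{Diff}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{E}[Th]{Example}
\newtheorem{R}[Th]{Remark}
\newtheorem*{Problem}{Problem}

\begin{document}

\title[Subgroups of the Group of Formal Power Series]{Kleinian, One-Relator and Parafree Subgroups of the Group of Formal Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the first $L^2$-Betti number measures the deformations of a finitely generated subgroup of the group $G[[r]]$ of formal power series under composition. We deduce that every convex cocompact Kleinian group of infinite covolume, and every one-relator group with torsion or with negative immersions, has a subgroup of finite index which embeds both in $G[[r]]$ and in the group of germs of real-analytic diffeomorphisms of the line. Every finitely generated parafree group embeds in $G[[r]]$.
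\end{abstract}

\maketitle

\section{Main Results}

Denote by $G[[r]]$ the group of complex formal series $r+\sum_{i\ge 1}c_ir^{i+1}$, the product being composition, and by $G_\RR[[r]]$ its subgroup of real series. Let $\Diff(\RR,0)$ be the group of germs of increasing real-analytic diffeomorphisms of $\RR$ fixing $0$. The holonomy of an analytic foliation of codimension one takes values in groups of this kind, and a basic problem is to decide which finitely generated groups they contain.

\'Ecalle and Vallet \cite{EV} found pairs of series generating groups that are neither abelian nor free. Brudnyi \cite{Br} embedded all finitely generated fully residually free groups in $G[[r]]$. Cantat, Cerveau, Guirardel and Souto \cite{CCGS}, answering a question of Ghys, embedded surface groups in $\Diff(\RR,0)$. The embeddings in \cite{Br} and \cite{CCGS} rest on splittings over abelian subgroups. They do not reach, for instance, the fundamental groups of compact hyperbolic $3$-manifolds with nonempty totally geodesic boundary, which have no such splittings. In this paper we embed all these groups up to finite index, together with many others. We solve the defining relations directly and then show that a generic solution satisfies no further relation.

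The statement requires three definitions. A group is {\em free-by-cyclic} if it maps onto $\Z$ with free kernel, possibly of infinite rank. By a {\em mapping torus} we mean an ascending HNN extension of a nontrivial {\em finitely generated} free group. A group $\Gamma$ is {\em RFRS} if it has a chain $\Gamma=H_0\ge H_1\ge\cdots$ of normal subgroups of finite index, with trivial intersection, such that $H_{i+1}$ contains the kernel of $H_i\to H_1(H_i;\Q)$. Virtually special groups are virtually RFRS \cite{A}.

\begin{Th}\label{main}
Let $\Gamma$ be a finitely generated group which is virtually RFRS and virtually free-by-cyclic, and contains no mapping torus. Then a subgroup of finite index of $\Gamma$ embeds both in $G_\RR[[r]]$ and in $\Diff(\RR,0)$.
\end{Th}

\begin{E}\label{examples}
Theorem \ref{main} applies to the following groups.

(1) {\em Locally quasiconvex, virtually special hyperbolic groups with ${\rm cd}_\Q\le 2$ and $b_2^{(2)}=0$.} They are virtually free-by-cyclic by a theorem of Kielak and Linton \cite{KL}. They contain no mapping torus: its base group would have infinite height, whereas quasiconvex subgroups have finite height \cite{GMRS}.

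(2) {\em All convex cocompact Kleinian groups of infinite covolume.} They are locally quasiconvex by a theorem of Thurston (see \cite{C}), virtually special \cite{Wi}, and have ${\rm cd}_\Q\le2$ and $b_2^{(2)}=0$ \cite{LL}. So (1) applies.

(3) {\em All one-relator groups with torsion, and all one-relator groups with negative immersions}, i.e., those whose two-generator subgroups are free \cite{LW2}. The second class contains the generic one-relator groups with at least three generators \cite{AO}. These groups are virtually special \cite{Wi}, \cite{Li1} and virtually free-by-cyclic \cite{KL}. Each of them is virtually the fundamental group of a finite complex with negative immersions \cite{LW1}, \cite{LW2}. Finitely presented subgroups of the latter are free or have negative Euler characteristic, which excludes mapping tori.
\end{E}

The formal part of Theorem \ref{main} comes from a criterion that does not require passing to finite index. For a group $N$, let $\gamma_c(N)$ denote the {\em rational} lower central series. Thus $N/\gamma_c(N)$ is the largest torsion-free nilpotent quotient of $N$ of class less than $c$.

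\begin{Th}\label{crit}
Let $\Gamma=\langle x_1,\dots,x_n\mid w_1,\dots,w_m\rangle$, and let $N$ be a normal subgroup such that $A=\Gamma/N$ is free abelian, possibly trivial. Suppose that the $m\times m$ minors of the Alexander matrix $(\partial w_i/\partial x_j)$ over $\Q A$ are coprime, i.e., they are not all zero and have no common noninvertible divisor. Then there is a homomorphism $\Gamma\to G_\RR[[r]]$ with kernel $\bigcap_c\gamma_c(N)$.
\end{Th}

Recall that a group is {\em parafree} if it is residually nilpotent and has the same lower central quotients as some free group.

\begin{Cor}\label{parafree}
Every finitely generated parafree group embeds in $G_\RR[[r]]$. A finitely generated group $\Gamma$ with $H_2(\Gamma;\Q)=0$ embeds in $G[[r]]$ if and only if it is residually torsion-free nilpotent.
\end{Cor}

Both theorems depend on a formula valid for every finitely generated subgroup $Q\le G[[r]]$. Let $\g_k=r^{k+1}\Co[[r]]\frac{d}{dr}$ and $\g=\g_0$. The cocycles in $Z^1(Q;\g)$ are the infinitesimal deformations of $Q$. Let $z_k(Q)$ be the dimension of the image of $Z^1(Q;\g)$ in $Z^1(Q;\g/\g_k)$.

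\begin{Th}\label{dim}
For every nontrivial finitely generated subgroup $Q\le G[[r]]$,
\[
z_k(Q)=\bigl(b_1^{(2)}(Q)+1\bigr)\,k+O(1),\qquad k\to\infty .
\]
\end{Th}

Thus, apart from conjugation and finitely many parameters, the infinitesimal deformations of $Q$ depend on exactly $b_1^{(2)}(Q)$ arbitrary series.

\begin{R}
(1) Several ideas come from earlier work. Solving a relation for some of its letters, order by order, is the method of \cite{EV}. Proving injectivity from the torsion-freeness of a module and the preservation of a Betti number goes back to Cochran and Harvey \cite{CH}, and was developed for free pro-$p$ groups in \cite{J2}, \cite{JM}. The induction in Proposition \ref{rank} follows Strebel \cite{Str}. Lemma \ref{acyl} is close to arguments of Linton \cite{Li2}, and Lemma \ref{compressed} is a simple form of acylindrical accessibility (cf.\ \cite{We}). The use of RFRS chains to attain $L^2$-ranks follows Kielak \cite{K}.

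(2) The method has a definite limit. A mapping torus has $b_1^{(2)}=0$, so by Theorem \ref{dim} its embeddings in $G[[r]]$ are rigid up to finitely many parameters, and our genericity argument does not apply to it. We also do not settle the question from \cite{Br} of whether $G[[r]]$ satisfies the big powers condition. The analytic germs that we construct are not all tangent to the identity.
\end{R}

\begin{Problem}
(a) Does every hyperbolic free-by-cyclic group virtually embed in $G[[r]]$?

(b) Do the groups of Theorem \ref{main} virtually embed in $G[[r]]\cap\Diff(\RR,0)$?
\end{Problem}

\section{Auxiliary Results}

\subsection{}
For a word $w$ in $x_1,\dots,x_n$, let $\partial w$ be the row of its Fox derivatives. Then $w-1=\sum_j\frac{\partial w}{\partial x_j}(x_j-1)$, and $z(w)=\sum_j\frac{\partial w}{\partial x_j}z(x_j)$ for every cocycle $z$. Linear independence of rows always refers to coefficients on the left.

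Let $\rk_QM$ denote the von Neumann rank of a matrix $M$ over the group algebra $\Q Q$ of a countable group $Q$. It does not change when $Q$ is replaced by a larger group. If $Q$ is infinite and has $n$ generators, then $b_1^{(2)}(Q)=n-1-s$, where $s$ is the supremum of the ranks of the matrices formed by rows $\partial w$ with $w$ a relation of $Q$. A group is {\em PTFA} if it has a finite normal series with torsion-free abelian factors. We use the following results.

\begin{itemize}
\item[(R1)] If $Q$ is PTFA, then $\Q Q$ is an Ore domain, and $\rk_QM$ is the largest number of rows of $M$ that are independent over $\Q Q$ (see \cite[Ch.\,10]{Lu}).
\item[(R2)] Let $Q_k$ be a decreasing chain of normal subgroups of $Q$ with trivial intersection and PTFA quotients. Then $\rk_QM=\rk_{Q/Q_k}M$ for all large $k$. This is Schick's approximation theorem \cite{S} combined with (R1).
\item[(R3)] For $Q$ as in (R2), the image of $M$ under any homomorphism from $\Q Q$ to a division ring has rank at most $\rk_QM$ (Jaikin-Zapirain \cite{J1}, together with \cite{JL}).
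\item[(R4)] Let $u_1,\dots,u_p$ be elements of a finitely generated free group $F$ which are not all contained in a subgroup of rank less than $p$. Then the matrix with rows $\partial u_i$ has $\rk_F=p$. This is Jaikin-Zapirain's theorem that compressed subgroups are $L^2$-independent \cite{J3}.
\end{itemize}

\subsection{}
Let $G_0$ be the group of series $\lambda r+\sum_{i\ge1}c_ir^{i+1}$ with $\lambda>0$ and $c_i\in\Co$. For $k\ge1$ let $G_k$ consist of the series $r+O(r^{k+1})$. Then $G_1=G[[r]]$, and $G_0$ contains $\Diff(\RR,0)$. For a countable $Q\le G_0$, the chain $Q_k=Q\cap G_k$ satisfies the assumptions of (R2).

The group $G_0$ acts on $\g$ by $g_*(v\frac d{dr})=\bigl((g'v)\circ g^{-1}\bigr)\frac d{dr}$. Put $e_i=r^{i+1}\frac d{dr}$, so that $[e_j,e_i]=(i-j)e_{i+j}$. Define operators $S$ and $\nu$ by $Se_i=e_{i+1}$ and $\nu e_i=ie_i$. Then
\begin{equation}\label{action}
(\lambda r)_*=\lambda^{-\nu},\qquad
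\Bigl(\exp\sum_{j\ge1}c_je_j\Bigr)_*=\exp\Bigl(-\sum_{j\ge1}c_jS^j(\nu-j)\Bigr).
\end{equation}

Let $\mathcal E$ be the domain of finite sums $\sum_{\lambda>0}p_\lambda(\nu)\lambda^\nu$ with $p_\lambda\in\Co[\nu]$. A nonzero element of $\mathcal E$ vanishes at only finitely many positive integers. Let $R$ be the ring of series $\sum_{j\ge0}S^jp_j(\nu)$ with $p_j\in\mathcal E$, where $p(\nu)S=Sp(\nu+1)$. It acts faithfully on $\g$ and preserves every $\g_k$. It is contained in the division ring of skew Laurent series
\[
\DD={\rm Frac}(\mathcal E)((S)).
\]
By \eqref{action}, $g\mapsto g_*$ extends to a homomorphism $\Q G_0\to R$.

For $k\ge1$, let $R_k\subset R$ be the subring of series in which each $p_j$ is a polynomial of degree at most $j/k$. It contains $g_*$ for all $g\in G_k$. Put $\xi=S^k\nu$. The elements of $R_k$ are precisely the series $\sum_{a,b\ge0}c_{ab}S^a\xi^b$, and $\xi S=S\xi+S^{k+1}$. So $R_k$ is complete for the filtration by the order in $S$, and its graded ring is an Ore extension of $\Co[S]$. Hence $R_k$ is a Noetherian domain, and it has an Ore division ring of fractions $D_k\subset\DD$.

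\begin{Lm}\label{indep}
Let $k\ge0$, and let $g_1,\dots,g_p\in G_k$ be distinct modulo $G_{k+1}$. Then $(g_1)_*,\dots,(g_p)_*$ are left linearly independent over $D_{k+1}$.
\end{Lm}

\begin{proof}
Otherwise, clearing denominators gives $\sum\alpha_i(g_i)_*=0$ with $\alpha_i\in R_{k+1}$ not all zero.

If $k=0$, the lowest power of $S$ in this relation yields $\sum p_i(\nu)\lambda_i^{-\nu}=0$. Here the $\lambda_i=g_i'(0)$ are distinct and the polynomials $p_i$ are not all zero, which is impossible.

Let $k\ge1$ and $g_i=r+c_ir^{k+1}+\cdots$. The ideal $SR_k$ is two-sided, $R_k/SR_k=\Co[[\xi]]$, and $(g_i)_*\equiv e^{-c_i\xi}$ modulo $SR_k$ by \eqref{action}. A monomial $S^a\xi^b$ occurring in an element of $R_{k+1}$ satisfies $b\le(a+kb)/(k+1)$, that is, $b\le a$. So the coefficient of each $S^a$ in $\alpha_i$ is a {\em polynomial} in $\xi$. Cancel the largest power of $S$ dividing all $\alpha_i$ in $R_k$, and reduce modulo $SR_k$. We get $\sum p_i(\xi)e^{-c_i\xi}=0$, where the $c_i$ are distinct and the polynomials $p_i$ are not all zero. This is again impossible.
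\end{proof}

\begin{Prop}\label{rank}
Let $Q\le G_0$ be countable and let $M$ be a matrix over $\Q Q$. Then the rank of $M_*$ over $\DD$ equals $\rk_QM$.
\end{Prop}

\begin{proof}
The inequality $\le$ is (R3). To prove the converse, let $E_j\subset\DD$ be the division ring generated by $(Q_j)_*$. The ring $E_{j+1}\subset D_{j+1}$ is normalized by $(Q_j)_*$. By Lemma \ref{indep}, $E_{j+1}$ and $(Q_j)_*$ generate a crossed product of $E_{j+1}$ with the torsion-free abelian group $Q_j/Q_{j+1}$. This is an Ore domain, and $E_j$ is its ring of fractions.

Fix $k\ge1$. By (R1) and (R2), it suffices to prove the case $j=0$ of the following claim.

\smallskip
{\em Let $0\le j\le k$. If the rows of a matrix $M$ over $\Q Q_j$ are independent over $\Q[Q_j/Q_k]$, then the rows of $M_*$ are independent over $E_j$.}
\smallskip

We use descending induction on $j$. For $j=k$, the matrix $M_*$ is congruent modulo $S$ to a rational matrix with independent rows. So one of its maximal square submatrices is invertible over $R$.

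Let $j<k$, and let $M_i$ be the rows of $M$. After clearing denominators, a dependence over $E_j$ takes the form
\[
\sum_{i,a}\lambda_{ia}(g_aM_i)_*=0,\qquad\lambda_{ia}\in E_{j+1},
\]
where the $g_a$ are finitely many members of a transversal of $Q_{j+1}$ in $Q_j$. This transversal is a basis of $\Q Q_j$ as a left $\Q Q_{j+1}$-module. The coordinates of the rows $g_aM_i$ in this basis form the rows $M'_{ia}$ of a finite matrix over $\Q Q_{j+1}$. They are independent over $\Q[Q_{j+1}/Q_k]$, since the $M_i$ are independent over $\Q[Q_j/Q_k]$. By Lemma \ref{indep}, our relation says that $\sum\lambda_{ia}(M'_{ia})_*=0$. The induction hypothesis gives $\lambda_{ia}=0$ for all $i,a$.
\end{proof}

\begin{Lm}\label{loss}
Let $T$ be an $s\times s$ matrix over $R$ that is invertible over $\DD$. There are integers $\ell,k_0\ge0$ such that, for all $k\ge k_0$:
\begin{itemize}
\item[(a)] if $v\in\g_{k_0}^s$ and $Tv\in\g_{k+\ell}^s$, then $v\in\g_k^s$;
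\item[(b)] $T\g_k^s\supset\g_{k+\ell}^s$.
\end{itemize}
\end{Lm}

\begin{proof}
Choose $\ell$ so that $S^\ell T^{-1}$ contains no negative powers of $S$. Let $T_1$ and $T_2$ be the truncations of $S^\ell T^{-1}$ and $T^{-1}S^\ell$ modulo $S^{\ell+1}$. Both $T_1T$ and $TT_2$ have the form $S^\ell I+O(S^{\ell+1})$.

The matrices $T_1,T_2$ involve finitely many denominators from $\mathcal E$. Choose $k_0$ larger than all their nonnegative integer zeros. Then $T_1$ and $T_2$ act on $\g_{k_0}^s$ and preserve the filtration. On this space $T_1T$ raises the order of every nonzero vector by exactly $\ell$, which proves (a). By successive approximation, $TT_2$ maps $\g_k^s$ onto $\g_{k+\ell}^s$, which proves (b).
\end{proof}

\section{Proof of Theorem \ref{dim}}

We need the upper bound for subgroups of $G_0$ as well. The definition of $z_k(Q)$ applies to them without change.

\begin{Lm}\label{upper}
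Let $Q\le G_0$ have $n$ generators. Suppose that $s$ relations of $Q$ have a Fox matrix $M$ with $\rk_QM=s$. Then $z_k(Q)\le(n-s)k+O(1)$.
\end{Lm}

\begin{proof}
By Proposition \ref{rank}, we can renumber the generators so that $M_*=(T\ \,T')$ with $T$ invertible over $\DD$. A cocycle is determined by its values $(v,v')\in\g^s\times\g^{n-s}$ on the generators, and these satisfy
\begin{equation}\label{lin}
Tv+T'v'=0 .
\end{equation}
Take $\ell,k_0$ from Lemma \ref{loss}. The cocycles with $(v,v')\in\g_{k_0}^n$ form a subspace of codimension at most $nk_0$. In this subspace, $v'\in\g_{k+\ell}^{n-s}$ implies $v\in\g_k^s$. Hence $z_k(Q)\le nk_0+(n-s)(k+\ell)$ for $k\ge k_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
Let $Q\le G[[r]]$, and choose $M$ as in the lemma with $s$ maximal. Then $n-s=b_1^{(2)}(Q)+1$, and it remains to bound $z_k(Q)$ from below.

Let $Z$ be the space of all solutions of \eqref{lin}. By Lemma \ref{loss}(b), every $v'\in\g_{k_0+\ell}^{n-s}$ extends to an element of $Z$. So the image of $Z$ modulo $\g_k$ has dimension at least $(n-s)k-O(1)$.

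The space $Z^1(Q;\g)$ is cut out of $Z$ by the rows $(\partial w)_*$, where $w$ runs over all relations. Since $R_1$ is Noetherian, finitely many of these rows suffice. By the maximality of $s$ and the Ore condition, for each of them there is a nonzero $\alpha\in R_1$ such that $\alpha(\partial w)_*$ is an $R_1$-linear combination of the rows of $M_*$. Thus $(\partial w)_*$ maps $Z$ into the kernel of $\alpha$, which is finite-dimensional by Lemma \ref{loss}(a). Therefore $Z^1(Q;\g)$ has finite codimension in $Z$.
\end{proof}

\section{Proof of Theorem \ref{crit}}

In Sections 4.1 and 4.2 we keep the assumptions of Theorem \ref{crit}. Put $\Lambda=\Q A$, and let $J$ be the Fox matrix with rows $\partial w_i$ and $\bar J$ its image over $\Lambda$.

\subsection{}
We first show that an additional relation increases the rank.

\begin{Lm}\label{newrow}
Let $u\in\gamma_c(N)\setminus\gamma_{c+1}(N)$, represented by a word in the $x_j$, and let $P=\Gamma/\gamma_c(N)$. Then the rows $\partial w_1,\dots,\partial w_m,\partial u$ are independent over $\Q P$.
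\end{Lm}

\begin{proof}
The matrix $\bar J$ has rank $m$ over $\Lambda$, and also modulo every prime element of $\Lambda$. So its cokernel is torsion-free and embeds in a free module. This gives an exact sequence of modules of rows
\begin{equation}\label{exact}
0\longrightarrow\Lambda^m\xrightarrow{\ \bar J\ }\Lambda^n\xrightarrow{\ C\ }\Lambda^q .
\end{equation}

Filter $B=\Q P$ by the powers of $\mathfrak a=\ker(B\to\Lambda)$. The group $\bar N=N/\gamma_c(N)$ is torsion-free nilpotent. By the theorems of Jennings, Hartley and Quillen (see \cite{P}), the powers of the augmentation ideal of $\Q\bar N$ have zero intersection, and $\gr\Q\bar N$ is an enveloping algebra. Consequently $\bigcap\mathfrak a^j=0$, and $\gr B$, being a crossed product of $\gr\Q\bar N$ with $A$, is a domain. It is a free right module over $\Lambda$. Thus \eqref{exact} stays exact when $\Lambda$ is replaced by $\gr B$.

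We claim that
\begin{equation}\label{notin}
\partial u\notin B^mJ+(\mathfrak a^c)^{\oplus n}.
\end{equation}
Let $I_N$ and $I_\Gamma$ be the augmentation ideals of $\Q N$ and $\Q\Gamma$. Recall that $\gamma_j(N)=N\cap(1+I_N^j)$ for all $j$ \cite{P}. If \eqref{notin} fails, then over $\Q\Gamma$ the row $\partial u$ is a combination of the rows of $J$ plus a row with entries in $I_N^c\,\Q\Gamma$. Multiplying by the column $(x_j-1)_j$ gives $u-1\in I_N^cI_\Gamma$. Choose a transversal of $N$ containing $1$. The left $\Q N$-linear map $\Q\Gamma\to\Q N$ sending this transversal to $1$ takes $I_\Gamma$ into $I_N$. Hence $u-1\in I_N^{c+1}$, contrary to the choice of $u$. This proves \eqref{notin}.

By \eqref{notin}, the coset $\partial u+B^mJ$ contains a row $v$ of maximal finite order with respect to the filtration. Its leading term $\bar v$ is not in $(\gr B)^m\bar J$, so $\bar vC\ne0$. Suppose that $\mu v=\lambda J$, where $\mu\in B$ and $\lambda\in B^m$ are not both zero. Since $\gr B$ is a domain and $\bar J$ is injective over it, both $\mu$ and $\lambda$ are nonzero, and their leading terms satisfy $\bar\mu\bar v=\bar\lambda\bar J$. Multiplying by $C$ gives $\bar\mu(\bar vC)=0$, a contradiction.
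\end{proof}

\begin{Prop}\label{faithful}
Let $\rho:\Gamma\to G_0$ be a homomorphism with $\ker\rho\le N$. Suppose that, for some $n-m$ of the generators $x_j$, all but finitely many of the coefficients of the series $\rho(x_j)$ form a family that is algebraically independent over $\Q$. Then $\ker\rho\le\bigcap_c\gamma_c(N)$.
\end{Prop}

\begin{proof}
Put $Q=\rho(\Gamma)$. Let a derivation $\delta$ of the field $\Co$ act on the coefficients of series. By the chain rule,
\[
z_\delta(g)=\bigl((\delta g)\circ g^{-1}\bigr)\frac d{dr}
\]
satisfies $z_\delta(g\circ h)=z_\delta(g)+g_*z_\delta(h)$. So $\delta\mapsto z_\delta$ is a $\Co$-linear map into $Z^1(Q;\g)$. The values of $\delta$ on an algebraically independent family can be prescribed arbitrarily, and composition with $g^{-1}$ is invertible on jets. Therefore
\begin{equation}\label{lower}
z_k(Q)\ge(n-m)k-O(1).
\end{equation}

Suppose that the conclusion fails. Take the largest $c$ with $\ker\rho\le\gamma_c(N)$, and pick $u\in\ker\rho\setminus\gamma_{c+1}(N)$. Then $w_1,\dots,w_m,u$ are relations of $Q$, and the PTFA group $P=\Gamma/\gamma_c(N)$ is a quotient of $Q$. By Lemma \ref{newrow}, their Fox matrix has rank $m+1$ over the division ring of fractions of $\Q P$. By (R3), it has $\rk_Q=m+1$. Lemma \ref{upper} now gives $z_k(Q)\le(n-m-1)k+O(1)$, which contradicts \eqref{lower}.
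\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{crit}]
Choose an injective homomorphism $\chi:A\to\RR$, and define
\[
\rho_0(x)=\frac r{1-\chi(xN)\,r},\qquad x\in\Gamma .
\]
This is a homomorphism whose image is isomorphic to $A$. Renumber the generators so that the minor of $\bar J$ in the first $m$ columns is nonzero. By Proposition \ref{rank}, the matrix $T=\bigl(\rho_0(\partial w_i/\partial x_j)_*\bigr)_{i,j\le m}$ is invertible over $\DD$. Take $\ell,k_0$ from Lemma \ref{loss}, and put $L=\max(k_0,\ell+1,2)$.

For $h\in G_k$, $k\ge1$, write $[h]=(h(r)-r)\frac d{dr}$. This map induces an isomorphism $G_k/G_{2k}\cong\g_k/\g_{2k}$, under which conjugation by $g$ becomes $g_*$. So if $g=(g_1,\dots,g_n)$ and $h_1,\dots,h_n\in G_k$, then for every word $w$,
\begin{equation}\label{variation}
w(h_1g_1,\dots,h_ng_n)=h\,w(g),\qquad
[h]\equiv\sum_j\Bigl(\frac{\partial w}{\partial x_j}(g)\Bigr)_*[h_j]\pmod{\g_{2k}}.
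\end{equation}
If $g_j\equiv\rho_0(x_j)$ modulo $G_L$ for all $j$, then replacing $g$ by $\rho_0$ changes the sum only by an element of $\g_{k+L}$.

For $j>m$, choose real series $g_j\equiv\rho_0(x_j)$ modulo $G_{L+\ell}$ whose remaining coefficients are algebraically independent. For $j\le m$, start with $g_j=\rho_0(x_j)$. Then all $w_i(g)$ lie in $G_{L+\ell}$.

Suppose that all $w_i(g)$ lie in $G_{k+\ell}$, where $k\ge L$. By Lemma \ref{loss}(b), there are $h_1,\dots,h_m\in G_k$ with
\[
T\,([h_j])_{j\le m}=-([w_i(g)])_{i\le m}.
\]
They can be taken real, because $T$ is real. Replace $g_j$ by $h_jg_j$ for $j\le m$. Since $2k\ge k+L\ge k+\ell+1$, formula \eqref{variation} shows that now all $w_i(g)$ lie in $G_{k+\ell+1}$.

This process converges $r$-adically to a homomorphism $\rho:\Gamma\to G_\RR[[r]]$ with $\rho(x_j)=g_j$ for $j>m$. As $\rho\equiv\rho_0$ modulo $G_2$, we have $\ker\rho\le N$. Proposition \ref{faithful} gives $\ker\rho\le\bigcap_c\gamma_c(N)$. The opposite inclusion holds because $G[[r]]$ is residually torsion-free nilpotent.
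\end{proof}

\subsection{}
\begin{proof}[Proof of Corollary \ref{parafree}]
Subgroups of $G[[r]]$ are residually torsion-free nilpotent, and so are parafree groups. Let $\Gamma$ be either parafree or a residually torsion-free nilpotent group with $H_2(\Gamma;\Q)=0$. Let it have $n$ generators, and put $d=\dim H_1(\Gamma;\Q)$. Each $\Gamma/\gamma_c(\Gamma)$ has the same Hirsch length as the corresponding quotient of the free group of rank $d$. This follows from the definition in the first case and from Stallings' theorem \cite{St} in the second.

Choose $n-d$ relations of $\Gamma$ whose exponent sums form a matrix of rank $n-d$, and let $\widetilde\Gamma$ be the group they present. Since $\dim H_1(\widetilde\Gamma;\Q)=d$, the Hirsch length of $\widetilde\Gamma/\gamma_c(\widetilde\Gamma)$ does not exceed that of its quotient $\Gamma/\gamma_c(\Gamma)$. Hence these two torsion-free nilpotent groups coincide, and $\Gamma=\widetilde\Gamma/\bigcap_c\gamma_c(\widetilde\Gamma)$. Now apply Theorem \ref{crit} to $\widetilde\Gamma$ with trivial $A$.
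\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{}
Passing to a subgroup of finite index, we may assume that $\Gamma$ is RFRS and has an epimorphism $\psi:\Gamma\to\Z$ with free kernel $N$. By a theorem of Feighn and Handel \cite{FH}, there is a presentation
\begin{equation}\label{pres}
\Gamma=\langle t,a_1,\dots,a_m,b_1,\dots,b_s\mid ta_it^{-1}=\phi_i(a,b),\ 1\le i\le m\rangle ,
\end{equation}
in which $a_i,b_j\in N$, $\psi(t)=1$, and the $\phi_i$ are words in the $a$'s and $b$'s. The subgroups $\Gamma^{(k)}=\psi^{-1}(k\Z)$ have presentations of the same form. Among all such presentations of all $\Gamma^{(k)}$, choose one with the least $m$, and rename the corresponding group $\Gamma$.

Let $F$ be the free group on the letters $a,b$. {\em The elements $\phi_1,\dots,\phi_m$ do not all lie in a subgroup of $F$ of rank less than $m$.} Indeed, suppose that $\phi_i=v_i(c_1,\dots,c_{m'})$ with $c_j\in F$ and $m'<m$. Introduce the generators $a'_j=t^{-1}c_jt$. The old relations become $a_i=v_i(a')$, and eliminating the $a_i$ gives a presentation of the form \eqref{pres} with $m'$ relations.

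In particular, $\Gamma$ is the HNN extension of $F$ conjugating the free factor $U=\langle a_1,\dots,a_m\rangle$ to $V=\langle\phi_1,\dots,\phi_m\rangle$. The subgroup $F^{(k)}=\langle t^jFt^{-j}:0\le j<k\rangle$ is free on the $a_i$ and the $t^jb_it^{-j}$, $0\le j<k$. It contains $U_k=t^kUt^{-k}$, and $\Gamma^{(k)}$ is the HNN extension of $F^{(k)}$ conjugating $U$ to $U_k$. This presentation of $\Gamma^{(k)}$ also has $m$ relations. So, by minimality, $U_k$ lies in no subgroup of $F^{(k)}$ of rank less than $m$. The same is true of the free factor $U$.

Let $\mathcal T$ be the Bass--Serre tree of \eqref{pres}. Direct the edge $gU$ from $gt^{-1}F$ to $gF$, and call $\psi(g)$ the {\em level} of the vertex $gF$. Every edge goes up by one level.

\begin{Lm}\label{acyl}
There is $\kappa\ge1$ such that every directed path of length $\kappa$ in $\mathcal T$ has trivial stabilizer.
\end{Lm}

\begin{proof}
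Let $\mathcal U_k$ be the collection of nontrivial stabilizers of directed paths of length $k$ whose last edge is $U$. Then $\mathcal U_{k+1}$ consists of the nontrivial groups
\begin{equation}\label{pull}
t^{-1}(V\cap fCf^{-1})\,t,\qquad f\in F,\ C\in\mathcal U_k .
\end{equation}
Recall that a {\em free factor system} of $U$ consists of the conjugates of nontrivial groups $C_1,\dots,C_p$ such that $C_1*\cdots*C_p$ is a free factor of $U$. Since $U$ is a free factor of $F$, the Kurosh subgroup theorem and induction show that every $\mathcal U_k$ is a free factor system of $U$. Each member of $\mathcal U_{k+1}$ lies in a member of $\mathcal U_k$. Descending chains of free factor systems stabilize, so $\mathcal U_{k+1}=\mathcal U_k$ for some $k$.

Suppose that this system is nonempty. By \eqref{pull}, each of its members is conjugated into a member of the system by an element of $\psi^{-1}(1)$. There are finitely many conjugacy classes of members, so $gCg^{-1}\le C$ for some member $C$ and some $g$ with $\psi(g)>0$. Then $\langle C,g\rangle$ is a mapping torus, contrary to the hypothesis.
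\end{proof}

\begin{Lm}\label{compressed}
If $m\ge1$ and $k\ge2m(\kappa+1)$, then every finitely generated subgroup $C\le F^{(k)}$ containing $U$ and $U_k$ has rank at least $2m$.
\end{Lm}

\begin{proof}
Suppose that $\operatorname{rank}C<2m$. Take a $C$-invariant subtree of $\mathcal T$ with finite quotient that contains the edges $U$ and $t^kU$. The quotient is a directed graph of groups with fundamental group $C$, and its vertices have levels. Its vertex groups $C_v$ and edge groups $C_e$ are finitely generated, by Howson's theorem in the free group $N$.

Delete the edges with trivial group. Then $C$ is the free product of the fundamental groups of the resulting components and a free group. The components containing the images of $U$ and $t^kU$ both have fundamental groups of rank at least $m$. Hence they coincide. Call this component $Y$. All its vertex and edge groups are nontrivial.

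For a vertex $v$ of $Y$, let $p(v)$ be the number of incoming edges in $Y$, and put
\[
\epsilon(v)=p(v)-1+\operatorname{rank}C_v-\sum_{e\ {\rm incoming}}\operatorname{rank}C_e .
\]
Since $U$ is a free factor of $F$, the Kurosh theorem shows that the free product of suitable conjugates of the incoming edge groups is a free factor of $C_v$. Thus $\epsilon(v)\ge0$. Moreover, if $\epsilon(v)=0$ and $v$ has an incoming edge $e$, then $e$ is the only one and $C_e=C_v$.

The sum of all $\epsilon(v)$ is minus the Euler characteristic of the fundamental group of $Y$, so it is less than $2m$. Hence there are consecutive levels $j,\dots,j+\kappa$ in $[0,k-1]$ at which $\epsilon$ vanishes identically. Take a shortest path in $Y$ from level $j$ to level $j+\kappa$. It stays between these levels. It has no interior local maximum, as that would require two incoming edges. So it is a directed path of length $\kappa$.

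Lift this path to $\mathcal T$. At each interior vertex, the stabilizer in $C$ of the incoming edge equals that of the vertex, and so contains that of the outgoing edge. Therefore the nontrivial stabilizer of the last edge fixes the whole path. This contradicts Lemma \ref{acyl}.
\end{proof}

Replace $\Gamma$ by $\Gamma^{(k)}$ for $k$ as in Lemma \ref{compressed}, keeping the notation \eqref{pres}. By (R4), the $2m$ rows $\partial a_i$, $\partial\phi_i$ form a matrix of rank $2m$ over $F$. The $\partial a_i$ are unit vectors, so
\begin{equation}\label{fullrank}
\rk_\Gamma M=m,\qquad\text{where}\quad M=\Bigl(\frac{\partial\phi_i}{\partial b_j}\Bigr).
\end{equation}
For $m=0$ this holds trivially.

\subsection{}
Let $H_i$ be an RFRS chain of $\Gamma$, and let $K_i$ be the kernel of $H_i\to H_1(H_i;\Q)$. The $K_i$ form a decreasing chain of normal subgroups with trivial intersection. The groups $\Gamma/K_i$ are PTFA, because $K_i/K_{i+1}\le H_{i+1}/K_{i+1}$. By (R1), (R2) and \eqref{fullrank}, there is an $i$ such that the rows of $M$ are independent over $\Q[\Gamma/K_i]$. Put $H=H_i$ and $K=K_i$. Note that $K\le N$. We shall embed $H$.

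Take the covering of the presentation complex of \eqref{pres} corresponding to $H$, and identify all its vertices to a point. The fundamental group $\Gamma^*$ of the resulting complex is the free product of $H$ and a free group. Its generators are the lifts $t_\sigma,a_i^*,b_j^*$ of the letters $t,a,b$, and it has one relation for each $a_i^*$:
\begin{equation}\label{star}
t_{\sigma(i)}\,a_i^*\,t_{\tau(i)}^{-1}=\phi_i^*(a^*,b^*).
\end{equation}
Let $A$ be the largest torsion-free abelian quotient of $\Gamma^*$, and let $N^*=\ker(\Gamma^*\to A)$. As $N^*\cap H=K$ is free, $N^*$ is free by the Kurosh theorem. Therefore
\begin{equation}\label{resid}
\bigcap_c\gamma_c(N^*)=\{1\}.
\end{equation}

\begin{Lm}\label{coprime}
The maximal minors of the Alexander matrix of \eqref{star} over $\Q A$ are coprime.
\end{Lm}

\begin{proof}
Choose representatives $g_u$ of the right cosets $u$ of $H$, with $g_H=1$. Send the lift of a letter $x$ going from $u$ to $u'$ to $g_uxg_{u'}^{-1}$. This defines a retraction $\Gamma^*\to H$, and hence a homomorphism $A\to H/K$. Under it, $(\partial\phi_i^*/\partial b_j^*)$ becomes the matrix of the injective map
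\[
\Q[\Gamma/K]^m\to\Q[\Gamma/K]^s,\qquad y\mapsto yM,
\]
regarded as a map of free left $\Q[H/K]$-modules with the bases given by the $g_u$. So $(\partial\phi_i^*/\partial b_j^*)$ has a nonzero maximal minor $\Delta_b\in\Q A$. Up to sign, this is a maximal minor of the Alexander matrix.

Grade $\Q A$ by the homomorphism $\psi^*:A\to\Z$ equal to $1$ on all $t_\sigma$ and to $0$ on the other generators. Then $\Delta_b$ is homogeneous, and so are all its divisors. The minor in the columns of the $a_j^*$ is
\[
\Delta_a=\det\Bigl(t_{\sigma(i)}\delta_{ij}-\frac{\partial\phi_i^*}{\partial a_j^*}\Bigr).
\]
Its component of top degree is the unit $\prod_it_{\sigma(i)}$. A homogeneous divisor of $\Delta_a$ divides this component. Hence $\Delta_a$ and $\Delta_b$ are coprime.
\end{proof}

By Theorem \ref{crit} and \eqref{resid}, the group $\Gamma^*$ embeds in $G_\RR[[r]]$, and so does its subgroup $H$.

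\subsection{}
It remains to find a convergent solution of \eqref{star} to which Proposition \ref{faithful} applies. Choose an injective homomorphism $\chi_0:A\to\RR_{>0}$ whose values on the generators lie in $(\frac12,2)$. The homomorphism $\chi=\chi_0\,\varepsilon^{\psi^*}$ is injective for all but countably many $\varepsilon>0$. It agrees with $\chi_0$ on the $a_i^*$ and the $b_j^*$.

For such a generator $x$, let $\mathcal B_x$ be the set of holomorphic functions $f$ on the unit disc that have real coefficients and satisfy
\[
|f(r)-\chi(x)r|\le|r|^2 .
\]
It is convex, and compact for locally uniform convergence. Let $f=(f_i)\in\mathcal B:=\prod_i\mathcal B_{a_i^*}$ and $g=(g_j)\in\prod_j\mathcal B_{b_j^*}$. There are constants $\varrho,C>0$, independent of $f$, $g$ and $\varepsilon$, such that the compositions $\Phi_i=\phi_i^*(f,g)$ are holomorphic for $|r|<\varrho$, depend continuously on $f$, and satisfy $|\Phi_i(r)-\chi(\phi_i^*)r|\le C|r|^2$. If $4\varepsilon<\varrho$, then the functions
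\[
\Psi_i(r)=\chi(t_{\sigma(i)})^{-1}\,\Phi_i\bigl(\chi(t_{\tau(i)})\,r\bigr)
\]
are holomorphic for $|r|<2$. By \eqref{star}, they satisfy $|\Psi_i(r)-\chi(a_i^*)r|\le8C\varepsilon|r|^2$ there.

Let $\theta_\sigma$ be real germs such that $\theta_\sigma^{\pm1}$ are holomorphic for $|r|<5$ and satisfy $|\theta_\sigma^{\pm1}(r)-r|\le\eta|r|^2$ on this disc. For sufficiently small $\varepsilon$ and $\eta$, the formula
\[
f\longmapsto\bigl(\theta_{\sigma(i)}^{-1}\circ\Psi_i\circ\theta_{\tau(i)}\bigr)_i
\]
defines a continuous map of $\mathcal B$ to itself. Fix such $\varepsilon$ and $\eta$, with $\chi$ injective.

The bounds imposed on $g_j$ and $\theta_\sigma$ hold whenever their nonlinear coefficients lie in small enough intervals around $0$. Choosing these coefficients one at a time, we can make the nonlinear coefficients of all the series $g_j$ and $\chi(t_\sigma)\theta_\sigma$ algebraically independent. By the Schauder--Tychonoff theorem, the map above has a fixed point $f$. This means that
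\[
\rho(a_i^*)=f_i,\qquad\rho(b_j^*)=g_j,\qquad\rho(t_\sigma)=\chi(t_\sigma)\,\theta_\sigma
\]
satisfy \eqref{star}. So they define a homomorphism $\rho:\Gamma^*\to\Diff(\RR,0)$.

The derivative at $0$ of $\rho(x)$ is $\chi(x)$, so $\ker\rho\le N^*$. The number of the generators $b_j^*,t_\sigma$ equals the number of all generators minus the number of relations. By Lemma \ref{coprime}, Proposition \ref{faithful} applies, and by \eqref{resid} it shows that $\rho$ is injective. Thus $H$ embeds in $\Diff(\RR,0)$, and Theorem \ref{main} is proved. \qed

\end{document}
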